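\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}

\title[Bergman spaces on algebraic varieties]{Bergman spaces on algebraic varieties:\\ Wiegerinck's dichotomy for positive bundles}
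\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wiegerinck conjecture predicted that the Bergman space of a pseudoconvex domain in $\bC^n$ is trivial or infinite-dimensional. Yuan has recently disproved it for $n\ge2$. We show that an arbitrarily small amount of positivity restores the dichotomy in every dimension. If $U$ is a pseudoconvex open subset of a projective manifold $X$ and $E$ is a positive vector bundle, then the Bergman space of $K_X\otimes E$ over $U$ is infinite-dimensional or consists of global sections. We also determine which case occurs. In particular, the conjecture holds for the weight $(1+|z|^2)^{-\alpha}$ whenever $0<\alpha\le n$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $A^2(\Omega)$ denote the space of square-integrable holomorphic functions on an open set $\Omega\subseteq\bC^n$. For $n=1$, theorems of Carleson \cite{Ca67} and Wiegerinck \cite{Wi84} show that this space is trivial when $\bC\setminus\Omega$ is polar and infinite-dimensional otherwise. Sz\H{o}ke \cite{Sz22} found the projective form of this dichotomy: the Bergman space of a bundle over an open subset of $\bP^1$ is infinite-dimensional unless it consists of global sections. Gallagher, Gupta and Vivas \cite{GGV22,GGV24} characterized the two cases and passed to all compact Riemann surfaces. Koltai, Kubasch and Sz\H{o}ke \cite{KKS26} then treated singular projective and affine curves.

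In higher dimensions nothing of the kind holds without pseudoconvexity, neither in $\bC^2$ \cite{Wi84} nor for any line bundle on $\bP^2$ \cite{GGV22}. The Wiegerinck conjecture asserted that $\dim A^2(\Omega)\in\{0,\infty\}$ for pseudoconvex $\Omega$. It was verified for Reinhardt domains \cite{En07}, for balanced domains in $\bC^2$ \cite{PZ17}, for some Hartogs domains \cite{Ju12,Bo21}, and for domains with suitable bounded plurisubharmonic functions or Green functions \cite{GHH17,BZ20}. However, Yuan \cite{Yu26} has now constructed, for every $n\ge2$, a pseudoconvex domain in $\bC^n$ with one-dimensional Bergman space.\vspace{3mm}

\noindent We prove that the conjecture fails only just. For real $\alpha$, let
$$A^2_\alpha(\Omega):=\Big\{\,f\in\cO(\Omega)\ \Big|\ \int_\Omega|f|^2(1+|z|^2)^{-\alpha}\,dV<\infty\,\Big\}.$$

\begin{theorem}\label{intr:aff}\textup{\textbf{[Theorem \ref{thm:aff}]}}
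Let $\Omega\subseteq\bC^n$ be a pseudoconvex open set and $\alpha>0$. Then $A^2_\alpha(\Omega)$ is either infinite-dimensional or equal to the space of polynomials of degree less than $\alpha-n$. In particular, for $0<\alpha\le n$ its dimension is $0$ or $\infty$.
\end{theorem}

\noindent There is no assumption on the boundary or the symmetry of $\Omega$. By Yuan's examples, the condition $\alpha>0$ cannot be relaxed to $\alpha\ge0$.

Theorem \ref{intr:aff} is a special case of a projective statement. The unweighted space $A^2(\Omega)$ is the Bergman space of the canonical bundle of $\bP^n$, and the weight twists this bundle by a positive one. The positive bundles that we allow (Definition \ref{def:pos}) include all ample line bundles and all Nakano positive vector bundles, as well as big line bundles with suitable singular metrics.

\begin{theorem}\label{intr:proj}\textup{\textbf{[Theorem \ref{thm:proj}]}}
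Let $X$ be a projective manifold, $U\subseteq X$ a nonempty pseudoconvex open set and $(E,h)\to X$ a positive bundle. Then $A^2(U,K_X\otimes E,h)$ is either infinite-dimensional or equal to $A^2(X,K_X\otimes E,h)$. If it is nontrivial, then
$$\dim A^2(U,K_X\otimes E,h)<\infty\quad\Longleftrightarrow\quad X\setminus U\text{ is pluripolar.}$$
\end{theorem}

\noindent On $\bP^n$ this gives Sz\H{o}ke's dichotomy for $\cO(k)$ with $k\ge-n$, while Yuan's examples violate it for $k=-n-1$. On a Fano manifold, the square-integrable holomorphic functions on $U$ are just the constants if $X\setminus U$ is pluripolar, and form an infinite-dimensional space otherwise. We also obtain a version for singular projective varieties (Corollary \ref{cor:sing}).

Unlike on curves, the Bergman space can be trivial although $X\setminus U$ is large. The next theorem says exactly when this happens. Call a subvariety $Z\subseteq X$ \emph{full} if $Z\setminus U$ is pluripolar in $Z$. Let $d(U)$ be the largest dimension of the members of a holomorphic family of full subvarieties which sweeps out an open set (Definition \ref{def:family}).

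\begin{theorem}\label{intr:main}\textup{\textbf{[Theorem \ref{thm:main}]}}
In the situation of Theorem \ref{intr:proj}, suppose that $U$ is connected and $X\setminus U$ is not pluripolar. Let $Y$ be a resolution of a general member of such a family of dimension $d(U)$. Then
$$\dim A^2(U,K_X\otimes E,h)=\begin{cases}0&\text{if }A^2(Y,K_Y\otimes E,h)=0,\\ \infty&\text{otherwise.}\end{cases}$$
\end{theorem}

\noindent Since $Y$ is projective, the condition on the right is algebraic. For instance, if the closure of $U$ contains no algebraic curve, then $Y$ is a point and the space is infinite-dimensional for every positive bundle.\vspace{3mm}

\noindent For very positive bundles, such as $\alpha>n-1$ in Theorem \ref{intr:aff}, one can extend sections from curves by the Ohsawa--Takegoshi theorem and apply Sadullaev's theorem on slices. Pflug and Zwonek \cite{PZ02} argued in this way for bounded domains. With little positivity there is not enough curvature to extend from a curve. The other known method \cite{GHH17} needs a bounded function which is strictly plurisubharmonic somewhere, and such a function need not exist.

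Our proof obtains the missing positivity from the complement of $U$. We use sections of high powers of an ample bundle to construct nonpositive weights with arbitrarily strong poles and arbitrarily small negative curvature. Then we cut down their loci of non-integrability, following the strategy of Angehrn and Siu \cite{AS95}. The process stops at full subvarieties. These need not be the fibres of a rational map (Example \ref{ex:trans}), and the main new step is to show that those which obstruct the process lie in countably many holomorphic families. For this we apply Siu's theorem on Lelong numbers to a function built from singular values of restriction operators. The triangular systems of sections in Section \ref{sec:rigid} are familiar from the theory of Okounkov bodies \cite{WN14}. Sections with high vanishing order were used for Wiegerinck's problem in \cite{BZ20}, and the role of $d(U)$ is modelled on the nef reduction \cite{B+02}.\vspace{3mm}

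\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes the setting and lists the results that we quote. Section \ref{sec:rigid} constructs the weights. Theorem \ref{intr:main} is proved in Section \ref{sec:main}. Section \ref{sec:appl} treats the projective and affine cases and gives examples.

\section{Bergman spaces on projective manifolds}\label{sec:prelim}

\subsection{Positive bundles}

\begin{setting}\label{setting}
$X$ is a connected projective manifold of dimension $n\ge1$, and $H$ is a very ample line bundle with a smooth metric of positive curvature form $\omega=i\Theta(H)$. The set $U\subseteq X$ is nonempty, open, connected and \emph{pseudoconvex}: each point of $X$ has a neighborhood whose intersection with $U$ is Stein or empty.
\end{setting}

\noindent By the Docquier--Grauert theorem \cite{DG60}, removing an ample hypersurface from $U$ leaves a Stein manifold. Subvarieties are always closed and irreducible. The letters $C$ and $c$ stand for positive constants which may change from line to line.

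\begin{definition}\label{def:pos}
A \emph{positive bundle} is a holomorphic vector bundle $E\to X$ with a metric $h=h_0|f|^{-2a}$ of the following kind. The metric $h_0$ is smooth, $a\ge0$ is real, and $f$ is a nonzero tuple of sections of a power of $H$. Moreover, for some $\eps_0>0$ we have $i\Theta(E,h)\ge\eps_0\,\omega\otimes\mathrm{Id}$ in the sense of Nakano on $\{f\ne0\}$.
\end{definition}

\noindent The case $a=0$ is that of smooth metrics, and we always have $h\ge c\,h_0$. An $E$-valued form $s$ of top degree defines a nonnegative volume form $h(s,s)$, and we set
$$A^2(U,K_X\otimes E,h):=\Big\{\,s\in H^0(U,K_X\otimes E)\ \Big|\ \|s\|^2:=\int_Uh(s,s)<\infty\,\Big\}.$$
For smooth $h$ this vector space does not depend on $h$, which we then omit.

\subsection{Analytic tools} We write psh for plurisubharmonic. A quasi-psh function is locally the sum of a psh function and a smooth one. Lelong numbers are normalized by $\nu(\log|z|,0)=1$, and pluripolar means locally pluripolar. We use the following results; \cite{De12} is a general reference.

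\begin{itemize}
\item[(T1)] Closed pluripolar sets do not disconnect. They are removable for $L^2$ holomorphic functions \cite{Si82} and for psh functions which are bounded above. A countable union of pluripolar subsets of $X$ lies in $\{u=-\infty\}$ for some quasi-psh $u\not\equiv-\infty$ on $X$ with $\omega+\ddb u\ge0$ \cite{GZ05}.

\item[(T2)] (H\"ormander, Demailly.) On a Stein manifold, let $(E,h)$ be a smooth Hermitian bundle with Nakano curvature at least $\omega'\otimes\mathrm{Id}$, where $\omega'\ge0$ is a smooth $(1,1)$-form, and let $\varphi$ be psh. Let $\theta$ be a smooth function and $\sigma$ a holomorphic $E$-valued top form near $\operatorname{supp}\theta$. Then there is $v$ such that $\theta\sigma-v$ is holomorphic and
$$\int h(v,v)e^{-\varphi}\le\int|\bar\partial\theta|^2_{\omega'}\,h(\sigma,\sigma)e^{-\varphi},$$
provided that the right-hand side is finite.

\item[(T3)] (Ohsawa--Takegoshi \cite{OT87}, in the form of \cite{De00}.) Suppose that sections $g_2,\dots,g_n$ of $H^\ell$ cut out a smooth curve $S$ transversally in a Stein open set $W\subset X$. If $k_0$ is large, every holomorphic section $s$ of $K_X\otimes H^{k_0}$ over $S$ has an extension to $W$ whose squared norm is at most $C\int_S|s|^2|dg_2\wedge\dots\wedge dg_n|^{-2}\omega$, provided that this integral is finite.

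\item[(T4)] For quasi-psh $\psi\le0$, let $V(\psi)$ be the set of points near which $e^{-\psi}$ is not integrable. It is the zero set of the coherent multiplier ideal of $\psi$ (Nadel), and $V(\psi)=\bigcap_{t>1}V(t\psi)$ \cite{Be15}. At its points $\nu(\psi,\cdot)\ge2$ (Skoda). The sets $\{\nu(\psi,\cdot)\ge c\}$ are analytic \cite{Siu74}. If $\nu(\psi,\cdot)\ge c$ along a submanifold $\{y=0\}$, then locally $\psi\le c\log|y|+O(1)$.

\item[(T5)] (Sadullaev \cite{Sa84}.) Let $S\subset\bC^m$ be closed, with $0\notin S$ and $\bC^m\setminus S$ a pseudoconvex domain. If almost every line through $0$ meets $S$ in a polar set, then $S$ is pluripolar.
\end{itemize}

\subsection{Full subvarieties and weights} A subvariety $Z$ is \emph{full} if $Z_\reg\setminus U$ is pluripolar in $Z_\reg$. A point is full if it lies in $U$.

\begin{lemma}\label{lem:curve}
Let $Z$ be a subvariety of dimension $m\ge1$ which is not full, and let $O\subseteq Z_\reg\cap U$ be nonempty and open. Then $Z$ contains an irreducible curve which is not full and has a smooth point in $O$.
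\end{lemma}

\begin{proof}
We may assume $m\ge2$. Suppose that there is no such curve. Choose a finite morphism $\rho:Z\to\bP^m$ and a hypersurface $\Delta$, containing the hyperplane at infinity, outside which $\rho$ is an unramified covering. Put $S=\bC^m\cap(\Delta\cup\rho(Z\setminus U))$. Locally in the affine manifold $\bP^m\setminus\Delta$, the set $\bC^m\setminus S$ is a finite intersection of Stein open sets. So it is pseudoconvex.

By Bertini's theorem the preimage of a general line is irreducible. Hence for general $z\in\rho(O)\setminus\Delta$, the preimage of almost every line through $z$ is full, so that the line meets $S$ in a polar set. It follows that $S$ is nowhere dense, so we can take $z\notin S$, and then that $\bC^m\setminus S$ is connected. By (T5), $S$ is pluripolar. Thus $Z$ is full, a contradiction.
\end{proof}

\begin{definition}\label{def:family}
A \emph{covering family} of dimension $d$ consists of a projective holomorphic submersion $\pi:\cY\to D$ onto a ball $D\subset\bC^{n-d}$, with connected fibres $Y_b$, and a holomorphic map $\mu:\cY\to X$. We require that the Jacobian of $\mu$ is not identically zero and that $\mu$ maps each $Y_b$ birationally onto a full subvariety $Z_b$. The largest dimension of a covering family is denoted by $d(U)$.
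\end{definition}

\noindent A ball in $U$ is a covering family of dimension $0$, and $d(U)=n$ if and only if $X\setminus U$ is pluripolar. In any covering family, $Y_b\setminus\mu^{-1}(U)$ is closed and pluripolar in $Y_b$.

\begin{definition}
For $\eps>0$, let $\cP_\eps$ be the set of quasi-psh functions $\psi\not\equiv-\infty$ on $U$ with $\psi\le0$ and $\eps\omega+\ddb\psi\ge0$. We call them \emph{weights}.
\end{definition}

\noindent Note that $t\cP_\eps=\cP_{t\eps}$ for $t>0$, that $\cP_\eps+\cP_{\eps'}\subseteq\cP_{\eps+\eps'}$, and that $\cP_\eps$ is closed under finite maxima. The sign condition ensures that $L^2$ estimates with the factor $e^{-\psi}$ imply estimates without it.

\section{Rigid subvarieties}\label{sec:rigid}

\subsection{Restriction operators} Put $\cH_k=A^2(U,K_X\otimes H^k)$. Let $Z$ be a subvariety of dimension $m\ge1$ and let $q\in Z_\reg\cap U$. We write $(x,y)$ for points of $\bC^m\times\bC^{n-m}$ and $\Delta_r$ for the polydisc of radius $r$. When $m=n$, all terms involving $y$ are omitted.

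A \emph{chart} for $Z$ at $q$ is an injective holomorphic map $\Phi$ from a neighborhood of $\overline{\Delta}_4$ into a coordinate ball $B\Subset U$, with $\Phi(0)=q$ and $\Phi(x,0)\in Z_\reg$. It comes with frames of $K_X$ and $H$ near $\overline B$, which we use to regard sections as functions. For $s\in\cH_k$ the mean value inequality gives
\begin{equation}\label{eq:sup}
s\circ\Phi=\sum a_{\beta\gamma}x^\beta y^\gamma,\qquad \sup_{\Delta_4}|s\circ\Phi|\le e^{Ck}\|s\|.
\end{equation}
For $\eta>0$ we restrict $s$ to the infinitesimal neighborhood of $Z$ of order $\eta k$:
$$J^\eta_k:\cH_k\to H^2(\Delta_1),\qquad J^\eta_ks=\sum_{|\gamma|\le\eta k}a_{\beta\gamma}x^\beta y^\gamma .$$
Here $H^2(\Delta_1)$ is the Hardy space, in which the monomials are orthonormal. The operator $J^\eta_k$ is compact and has norm at most $e^{Ck}$. The singular values of a compact operator $J$ are
$$\lambda_j(J)=\inf\{\,\|J|_W\|\ :\ \operatorname{codim}W<j\,\},$$
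and they satisfy $\|\bigwedge^rJ\|=\lambda_1(J)\cdots\lambda_r(J)$.

\begin{definition}
Let $\eta>0$ be rational and $R$ a positive integer. The chart $\Phi$ is \emph{$(\eta,R)$-rigid} if
$$\lim_{k\to\infty}\tfrac1k\log\lambda_{Rk^n}(J^\eta_k)=-\infty .$$
It is \emph{rigid} if it is $(\eta,R)$-rigid for some $\eta$ and $R$.
\end{definition}

\noindent Thus rigidity says that, up to superexponentially small errors, the restriction has rank $O(k^n)$, as it would on a compact manifold.

\begin{prop}\label{prop:full}
If $Z$ has a rigid chart, then $Z$ is full.
\end{prop}

\begin{proof}
Suppose that $Z$ is not full, and let $\Phi$ be any chart. By Lemma \ref{lem:curve} there is a curve $\Gamma\subseteq Z$, not full, with a smooth point $q'=\Phi(x',0)$, where $(x',0)\in\Delta_{1/2}$. Choose sections $g_2,\dots,g_n$ of some $H^\ell$ which vanish on $\Gamma$ and have independent differentials at $q'$. Choose also a section $g_0$ of $H$ with $g_0(q')\neq0$. Complete $w'=(g_2,\dots,g_n)$ to local coordinates $(w_1,w')$ centered at $q'$.

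The component of $\Gamma_\reg\cap U$ containing $q'$ has nonpolar complement in the normalization of $\Gamma$. So it has a Green function $G<0$, with $G-\log|w_1|$ harmonic near $q'$. Apply (T2) on this component with the weight $e^{2G}+2(j+1)G$, with $\sigma=w_1^jdw_1$, and with a fixed cutoff function $\theta$ supported close to $q'$ and equal to $1$ near $q'$. We obtain holomorphic $1$-forms
$$\alpha_j=w_1^j(1+O(w_1))\,dw_1,\qquad\|\alpha_j\|\le C^{j+1}\qquad(j\ge0).$$
Extend them by zero to the other components of $\Gamma_\reg\cap U$. Now remove from $U$ an ample hypersurface which misses $q'$ and contains all points of $\{g_2=\dots=g_n=0\}$ that lie off $\Gamma$ or at which the differentials are dependent. Apply (T3) to $g_0^{k_0-(n-1)\ell}\alpha_j\wedge dg_2\wedge\dots\wedge dg_n$, and then (T1). This gives $s_j\in\cH_{k_0}$ with $\|s_j\|\le C^{j+1}$ and $s_j|_\Gamma=w_1^j(c_0+O(w_1))$, where $c_0\ne0$ does not depend on $j$.

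Fix $\eta$ and $R$, and put $\eta'=\min\{\eta,1/(2\ell)\}$. Consider the pairs $(j,\beta)$ with $0\le j<Lk$ and $\beta\in\mathbb N^{n-1}$, $|\beta|\le\eta'k$. If the constant $L$ is large, their number $r$ is at least $2Rk^n$. For $k\ge2k_0$ set
$$s_{j,\beta}=s_j\,g_2^{\beta_2}\cdots g_n^{\beta_n}\,g_0^{k-k_0-\ell|\beta|}\in\cH_k,\qquad\text{so that}\quad\|s_{j,\beta}\|\le e^{Ck}.$$
Let $c_{j,\beta}(s)$ be the Taylor coefficient of $w_1^j(w')^\beta$ in $s$ at $q'$. Order the pairs first by $|\beta|$, then by $\beta$, then by $j$. The $r\times r$ matrix $\big(c_{j',\beta'}(s_{j,\beta})\big)$ is then triangular, with diagonal entries of modulus at least $e^{-Ck}$.

The function $s-(J^\eta_ks)\circ\Phi^{-1}$ vanishes to order greater than $\eta k$ along $Z$, hence along $\Gamma$. Therefore $c_{j,\beta}(s)$ depends only on $J^\eta_ks$, and $|c_{j,\beta}(s)|\le e^{Ck}\|J^\eta_ks\|$ by the Cauchy estimates. So our matrix has the form $P\circ J^\eta_k\circ Q$ with $\|P\|,\|Q\|\le e^{Ck}$. Taking determinants gives $\lambda_1\cdots\lambda_r\ge e^{-Ckr}$ for the singular values of $J_k^\eta$. Since $\lambda_1\le e^{Ck}$ and $r\ge2Rk^n$, we conclude that $\lambda_{Rk^n}\ge e^{-3Ck}$. Hence $\Phi$ is not $(\eta,R)$-rigid.
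\end{proof}

\subsection{Rigidity in families}

\begin{prop}\label{prop:analytic}
Let $\Phi_t$ be charts depending holomorphically on a point $t$ of a ball $T$, all with the same $B$ and the same frames. The set of $t$ for which $\Phi_t$ is rigid is a countable union of closed analytic subsets of $T$.
\end{prop}

\begin{proof}
Write $J^\eta_k(t)$ for the operator of $\Phi_t$. It depends holomorphically on $t$. Fix $\eta$ and $R$, let $r_k=2Rk^n$, and put
$$v_k(t)=\frac1{kr_k}\log\Big\|\bigwedge\nolimits^{r_k}J^\eta_k(t)\Big\|,\qquad v=\lim_{j\to\infty}\Big(\sup_{k\ge j}v_k\Big)^*,$$
where the star denotes upper semicontinuous regularization. Each $v_k$ is psh or identically $-\infty$, and $v_k\le C$. So the same holds for $v$, and $v\ge\limsup v_k$ with equality almost everywhere. By Siu's theorem
$$A_{\eta,R}=\{\,t\in T\mid\nu(v,t)\ge\eta/2\,\}$$
is analytic; we put $A_{\eta,R}=T$ if $v\equiv-\infty$. If $t\in A_{\eta,R}$, then $v_k(t)\to-\infty$. Since $\frac1k\log\lambda_{r_k}(J_k^\eta(t))\le v_k(t)$, the chart $\Phi_t$ is $(\eta,2R)$-rigid. It remains to show that $t_0\in A_{\eta,R}$ whenever $\Phi_{t_0}$ is $(2\eta,R)$-rigid.

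By assumption there are $M_k\to\infty$ and subspaces $W_k\subseteq\cH_k$ of codimension less than $Rk^n$ on which $J^{2\eta}_k(t_0)$ has norm at most $e^{-M_kk}$. Take $s\in W_k$ with $\|s\|=1$ and write $s\circ\Phi_{t_0}=f_1+f_2$, where $f_1=J_k^{2\eta}(t_0)s$. By \eqref{eq:sup}, both terms are bounded by $e^{Ck}$ on $\Delta_3$, while $|f_1|\le Ce^{-M_kk}$ on $\Delta_{1/2}$. The three circles theorem and the Schwarz lemma give
$$|f_1|\le e^{Ck-cM_kk},\qquad|f_2|\le e^{Ck}|y|^{2\eta k}\qquad\text{on }\Delta_2 .$$
Let $\tau=|t-t_0|>0$ be small. The map $G_t=\Phi_{t_0}^{-1}\circ\Phi_t$ differs from the identity by at most $C\tau$ on $\overline\Delta_1$, and $s\circ\Phi_t=f_1\circ G_t+f_2\circ G_t$. The first term has Hardy norm at most $e^{Ck-cM_kk}$. The second is bounded by $e^{Ck}\tau^{2\eta k}$ on the torus $|x_i|=1$, $|y_i|=\tau$. By Parseval's identity on this torus, its part with $|\gamma|\le\eta k$ has Hardy norm at most $e^{Ck}\tau^{\eta k}$. Thus
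$$\lambda_j(J^\eta_k(t))\le e^{Ck}\big(e^{-cM_kk}+\tau^{\eta k}\big)\qquad\text{for }j\ge Rk^n,$$
with constants independent of $k$ and $t$. This applies to at least half of the first $r_k$ singular values, and the others are at most $e^{Ck}$. Hence $\limsup v_k(t)\le C+\frac\eta2\log|t-t_0|$. The same bound then holds for $v$, so $t_0\in A_{\eta,R}$.
\end{proof}

\begin{corollary}\label{cor:u}
There is $u\in\cP_1$ with the following property. If $Z$ is a subvariety of dimension $m>d(U)$, and $q\in Z_\reg\cap U$ satisfies $u(q)>-\infty$, then $Z$ has a non-rigid chart at $q$.
\end{corollary}

\begin{proof}
Stratifying the Hilbert scheme, we obtain countably many flat families with smooth bases and reduced irreducible fibres, in which all $m$-dimensional subvarieties occur. In each family the pairs $(Z,q)$ with $q\in Z_\reg\cap U$ form a complex manifold. Cover it by countably many balls $T$, each carrying a holomorphic family of charts $\Phi_t$ for $Z_t$ at $q_t$. By Proposition \ref{prop:analytic} the rigid parameters form a countable union of locally closed submanifolds $A\subseteq T$.

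Suppose that the map $t\mapsto q_t$ has rank $n$ at some point $t_0$ of such an $A$. Then $A$ contains an $(n-m)$-dimensional ball $D\ni t_0$ which this map embeds transversally to $Z_{t_0}$. The space $\bigcup_{t\in D}\{t\}\times Z_t$ is irreducible and projective over $D$, and its projection to $X$ is locally biholomorphic at $(t_0,q_{t_0})$. All $Z_t$ with $t\in D$ are full by Proposition \ref{prop:full}. Resolving singularities and shrinking $D$ to a small ball around a general point, we get a covering family of dimension $m$. This contradicts $m>d(U)$.

So the rank is always less than $n$. The points $q_t$ with $t$ rigid therefore lie in a countable union of submanifolds of positive codimension, and (T1) provides $u$.
\end{proof}

\subsection{Construction of weights} We fix $u$ as in Corollary \ref{cor:u}. The next proposition gives weights which are very singular at one point of a submanifold, but hardly singular at its general point.

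\begin{prop}\label{prop:weights}
Let $M$ be a germ of a submanifold of dimension $m>d(U)$ at a point $q\in U$ with $u(q)>-\infty$. Assume that its Zariski closure $Z$ either has dimension greater than $m$ or is smooth at $q$. Then there are coordinates $(x,y)$ centered at $q$, with $M=\{y=0\}$, such that for every $\Lambda>0$ there is $\eta>0$ with the following property. For every $\tau>0$ some $\chi\in\cP_1$ satisfies
\begin{equation}\label{eq:upper}
\chi\le\log\big(|x|^{2\Lambda}+|y|^{2\eta}\big)+O(1)\qquad\text{near }q
\end{equation}
and, if $m<n$, has $\nu(\chi,z)<\tau$ at points $z\in M$ arbitrarily close to $q$.
\end{prop}

\begin{proof}
First let $\dim Z>m$, and use any coordinates with $M=\{y=0\}$. The restrictions to $M$ of global sections of $H^k$ span a space of dimension at least $ck^{m+1}$. So for some $k$ there is a section $P$, with $|P|\le1$, whose restriction to $M$ is nonzero and vanishes to order at least $\Lambda k$ at $q$. Then $\chi=\frac1k\log|P|^2$ and $\eta=1/k$ work for every $\tau$.

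Now let $\dim Z=m$. Use the coordinates of a non-rigid chart $\Phi$ at $q$, and set $\eta=1$. Choose a rational number $0<\eta_0<\tau/2$. Choose $R$ so large that fewer than $Rk^n$ pairs $(\beta,\gamma)$ satisfy both $|\beta|<\Lambda k$ and $|\gamma|<k$. Since $\Phi$ is not $(\eta_0,R)$-rigid, we have $\lambda_{Rk^n}(J^{\eta_0}_k)>e^{-Ck}$ for infinitely many $k$. For these $k$ there is $s_k\in\cH_k$ with $\|s_k\|=1$ and $\|J_k^{\eta_0}s_k\|\ge e^{-Ck}$, whose coefficients $a_{\beta\gamma}$ vanish for all such pairs. By \eqref{eq:sup} and Parseval's identity,
\begin{equation}\label{eq:twosided}
|s_k\circ\Phi|\le e^{Ck}\big(|x|^{\Lambda k}+|y|^k\big)\ \text{ on }\Delta_1,\qquad\sup_{|x_i|\le1,\,|y_i|\le r}|s_k\circ\Phi|\ge e^{-Ck}r^{\eta_0k}\quad(0<r\le1).
\end{equation}
Let $\chi_k=\frac1k\log|s_k|^2$, where we fix a smooth metric on $K_X$. Then $\ddb\chi_k\ge-(1+C/k)\omega$. On any compact subset of $U$, the mean value inequality on balls of small radius $\rho$ gives $|s_k|^2\le C\rho^{-2n}e^{Ck\rho^2}$. So $\limsup\chi_k\le0$, locally uniformly on $U$. By the lower bound in \eqref{eq:twosided}, a subsequence converges in $L^1_{\rm loc}(U)$ to some $\chi\in\cP_1$. The upper bound gives \eqref{eq:upper}.

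By the Hartogs lemma, the lower bound also gives $\sup_{|x_i|\le1,|y_i|\le r}\chi\circ\Phi\ge2\eta_0\log r-C$. If we had $\nu(\chi,\cdot)\ge\tau$ on $M$ near $q$, then (T4) would give $\chi\circ\Phi\le\tau\log|y|+C$ on $\overline\Delta_1$. This is impossible for $m<n$, because $2\eta_0<\tau$.
\end{proof}

\noindent In particular, if $d(U)<n$ and $u(q)>-\infty$, the case $m=n$ shows that every $\cP_\eps$ contains weights with arbitrarily large Lelong number at $q$.

\section{The main theorem}\label{sec:main}

\subsection{Cutting down}

\begin{definition}
A point $q\in V(\psi)$ is a \emph{clean point} of the weight $\psi$, of dimension $m$, if the following conditions hold:
\begin{enumerate}
\item $V(\psi)$ is an $m$-dimensional manifold near $q$;
\item the Zariski closure of this germ has dimension greater than $m$ or is smooth at $q$;
\item $q\notin V(t\psi)$ for all $t<1$.
\end{enumerate}
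\end{definition}

\begin{lemma}\label{lem:clean}
Let $\psi$ and $u'$ be weights and let $p\in V(\psi)$ satisfy $u'(p)>-\infty$. Then for some $0<t_0\le1$ the weight $t_0\psi$ has a clean point $q$ of dimension $\dim_pV(\psi)$ with $u'(q)>-\infty$. We can take $q$ in any given neighborhood of $p$.
\end{lemma}

\begin{proof}
Take a local irreducible component of $V(\psi)$ at $p$ of maximal dimension, and in it a connected manifold $M$ which is open in $V(\psi)$. As $u'(p)>-\infty$, the function $u'$ is finite almost everywhere on $M$. Let $t_0=\inf\{t\mid M\subseteq V(t\psi)\}$. By (T4) we have $t_0>0$ and $M\subseteq V(t_0\psi)\subseteq V(\psi)$. For each rational $t<t_0$, the set $M\cap V(t\psi)$ is a proper analytic subset of $M$. So almost every $q\in M$ has the required properties.
\end{proof}

\noindent Let $q$ be a clean point of $\psi$, with $V(\psi)=\{y=0\}$ in local coordinates. The analytic sets $V(t\psi)$ decrease to $V(\psi)$ as $t\downarrow1$, so they are locally stationary. Together with the Nullstellensatz for the multiplier ideal, this gives $0<\delta_0\le1$ and $N\ge1$ such that
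\begin{equation}\label{eq:null}
|y|^{2N}e^{-(1+\delta_0)\psi}\quad\text{is integrable near }q.
\end{equation}

\begin{prop}\label{prop:cut}
Let $q$ be a clean point of $\psi\in\cP_\eps$ of dimension $m>d(U)$, with $u(q)>-\infty$. Then there is $\psi'\in\cP_{2\eps}$ with $q\in V(\psi')$ and $\dim_qV(\psi')<m$.
\end{prop}

\begin{proof}
Note that $1\le m<n$. Apply Proposition \ref{prop:weights} to $M=V(\psi)$ with $\Lambda=(m+1)/\eps$. After rescaling its coordinates $z=(x,y)$, we may assume that $V(\psi)=\{y=0\}$ and that \eqref{eq:null} holds in a neighborhood of $\{|x|\le1,\,|y|\le1\}$. For small $\rho,r>0$, put $Q=\{|x|<\rho,\ r/2\le|y|\le r\}$.

\emph{Step 1. For every $\kappa>0$ there is $c>0$ such that}
\begin{equation}\label{eq:shell}
\int_Qe^{-\psi}\ge c\,\rho^{2m}r^{2\kappa}\qquad\text{\emph{for all small $\rho$ and $r$.}}
\end{equation}
Let $\theta(y)$ equal $1$ for $|y|\le r/2$ and $0$ for $|y|\ge r$, with $|d\theta|\le C/r$. Choose $A$ such that $\psi+A|z|^2$ is psh. Apply (T2) on $W=\{|x|<\rho,\,|y|<1\}$ with this psh function and the smooth weight $|z|^2+\kappa\log(|y|^2+r^2)$. The norm of $\bar\partial\theta$ with respect to the Levi form of the latter is bounded independently of $r$. We get a holomorphic function $F=\theta-v$ with
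$$\int_W|v|^2\le\int_W|v|^2e^{-\psi}\le Cr^{-2\kappa}\int_Qe^{-\psi}.$$
Since $e^{-\psi}$ is not integrable at any point of $M$, we have $v=0$ and $F=1$ on $M$. The mean value inequality in $y$ gives $\int_W|F|^2\ge c\rho^{2m}$. On the other hand, $\int_W\theta^2\le C\rho^{2m}r^2$. This proves \eqref{eq:shell}.

\emph{Step 2. The new weight.} Let $\delta,\tau>0$ be small numbers, to be chosen in this order, and let $\chi$ be the weight which Proposition \ref{prop:weights} provides for $\tau$. Set
$$\psi_1=\max\{\eps\chi,\delta_0\psi\}\in\cP_\eps,\qquad\psi'=(1-\delta)\psi+\psi_1\in\cP_{2\eps}.$$
By (T4) we have $\psi\le2\log|y|+O(1)$ near $q$. Hence
\begin{equation}\label{eq:psi1}
\psi_1\le\log\big(|x|^{2(m+1)}+|y|^{2\eta_1}\big)+O(1),\qquad\eta_1=\min\{\eps\eta,\delta_0\}.
\end{equation}
The exponent $\eta_1$ depends neither on $\delta$ nor on $\tau$.

\emph{Step 3. If $\delta$ is small, then $q\in V(\psi')$.} Suppose not, and take $r=\rho^{(m+1)/\eta_1}$. By \eqref{eq:psi1} and \eqref{eq:null},
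$$\int_Qe^{-(1-\delta)\psi}\le C\rho^{2(m+1)},\qquad\int_Qe^{-(1+\delta_0)\psi}\le Cr^{-2N}.$$
Put $t=\delta/(\delta+\delta_0)$, so that $(1-t)(1-\delta)+t(1+\delta_0)=1$. H\"older's inequality and \eqref{eq:shell} give
$$\rho^{2m}r^{2\kappa}\le C\rho^{2(m+1)(1-t)}r^{-2Nt}.$$
If $\kappa$ and $\delta$ are small in terms of $m,N,\delta_0$ and $\eta_1$, this fails as $\rho\to0$. Fix such a $\delta$.

\emph{Step 4. If $\tau$ is small, then $\dim_qV(\psi')<m$.} Since $\psi'\ge(1+\delta_0)\psi$, we have $V(\psi')\subseteq M$ near $q$. By cleanness, $e^{-(1-\delta)\psi}$ is in $L^p$ near $q$ for $p=(1-\delta/2)/(1-\delta)$. Let $p'$ be the conjugate exponent and take $\tau<2/(p'\eps)$. By (T4), $e^{-\eps\chi}$ is in $L^{p'}$ near every point at which $\nu(\chi,\cdot)<\tau$. As $\psi'\ge(1-\delta)\psi+\eps\chi$, there are points of $M$ arbitrarily close to $q$ which are not in $V(\psi')$.
\end{proof}

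\subsection{Weights along a covering family}\label{ss:along} Assume that $d=d(U)<n$ and let $\cY\to D$ be a covering family of dimension $d$. We shrink $D$ to a relatively compact ball for which $\mu$ identifies an open subset $G'\times D\subset\cY$ with an open set $G\subseteq U$. Here $G'$ is a ball in $\bC^d$, and $\pi$ is the projection to $D$. The sets $G'\times\{b\}$ will be called \emph{plaques}. We fix a smooth volume form on $\cY$; together with Lebesgue measure on $D$ it induces volume forms on the fibres. For a weight $\psi$, let
$$\widehat\psi(b)=\sup\{\,\psi(\mu(y))\mid y\in Y_b\cap\mu^{-1}(U)\,\}.$$

\begin{lemma}\label{lem:skoda}
There are $\eps_1>0$ and $C$ such that for all $\eps>0$, all $\psi\in\cP_\eps$ and all $b\in D$ with $\widehat\psi(b)>-\infty$,
\begin{equation}\label{eq:skoda}
\int_{Y_b}\exp\Big(-\frac{\eps_1}{\eps}\big(\psi\circ\mu-\widehat\psi(b)\big)\Big)\le C.
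\end{equation}
If $\psi\in\cP_{\eps_1}$, then $V(\psi)\cap G$ is a union of plaques.
\end{lemma}

\begin{proof}
Since $Z_b$ is full, (T1) extends $(\psi\circ\mu-\widehat\psi(b))/\eps$ to a $\mu^*\omega$-psh function on the compact manifold $Y_b$, with supremum $0$. So \eqref{eq:skoda} is the uniform Skoda estimate of Tian \cite[Proposition 2.1]{Ti87}. The constants in its proof depend only on a bound for the Green function and on a finite cover by coordinate balls. These can be chosen uniformly for $b$ in a compact set.

Suppose that $e^{-\psi}$ is integrable near one point of the plaque over $b_0$. Since $\psi\circ\mu\le\widehat\psi\circ\pi$, the function $e^{-\widehat\psi}$ is integrable near $b_0$. If $\psi\in\cP_{\eps_1}$, then \eqref{eq:skoda} and Fubini's theorem show that $e^{-\psi}$ is integrable near every point of that plaque.
\end{proof}

\begin{prop}\label{prop:centre}
Let $0<\eps\le\eps_1$ and $\psi_0\in\cP_{\eps/2}$. There are $\psi\in\cP_\eps$ with $\psi\le\psi_0$ and a point $b_0\in D$ such that $V(\psi)$ contains the plaque over $b_0$, while $|b-b_0|^\gamma e^{-\widehat\psi(b)}$ is integrable near $b_0$ for every $\gamma>0$.
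\end{prop}

\begin{proof}
Put $u'=u+\psi_0$ and choose $p\in G$ with $u'(p)>-\infty$. Proposition \ref{prop:weights} with $m=n$ gives a weight in $\cP_{2^{-n}\eps}$ whose exponential is not integrable at $p$. Apply Lemma \ref{lem:clean} and Proposition \ref{prop:cut} alternately, staying in $G\cap\{u'>-\infty\}$. Each application of the proposition lowers the dimension, and by Lemma \ref{lem:skoda} the dimension never drops below $d$. After at most $n-1$ applications we have $\psi_*\in\cP_{\eps/2}$ with a clean point $q\in G$ of dimension $d$, and $\psi_0(q)>-\infty$. Near $q$ the set $V(\psi_*)$ is the plaque over some $b_0$, and \eqref{eq:null} holds for $\psi_*$ with $y=b-b_0$.

Let $\psi=\psi_*+\psi_0$. Then $V(\psi)$ contains this plaque. For small $t>0$,
$$|y|^{2Nt}e^{-\psi}=\big(|y|^{2N}e^{-(1+\delta_0)\psi_*}\big)^{t}\cdot e^{-(1-t-t\delta_0)\psi_*}\cdot e^{-\psi_0}.$$
Near $q$, the first factor is in $L^{1/t}$, and by cleanness the second is in $L^{1/(1-t-t\delta_0/2)}$. The third is in $L^{2/(t\delta_0)}$, because $\nu(\psi_0,q)=0$. By H\"older's inequality the product is integrable near $q$. Since $e^{-\widehat\psi\circ\pi}\le e^{-\psi\circ\mu}$, the claim follows.
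\end{proof}

\subsection{Thin tubes} The map $\mu$ may be ramified, and different members $Z_b$ may meet. So a cutoff function of $b$ does not descend to $X$. We use instead an algebraic tube which pinches at the bad points. Translate $D$ so that $b_0=0$, write $Z=Z_0$, and regard $b=\pi(y)$ as a function on $\cY$.

\begin{lemma}\label{lem:tube}
There are a section $g$ of some $H^\ell$, not identically zero on $Z$, and a tuple $\xi$ of sections of $H^{2\ell}$ generating the ideal of $Z$, with the following property. For small $\kappa>0$, let $B_\kappa$ be the component of $\{|\xi|<\kappa|g|^2\}$ which contains $Z\setminus\{g=0\}$. Then $\mu$ maps an open set $\cT_\kappa\subset\{|b|<C\kappa\}$ biholomorphically onto $B_\kappa$, and $\cT_\kappa$ contains $Y_0\setminus\{g\circ\mu=0\}$.
\end{lemma}

\begin{proof}
The map $\mu$ is locally biholomorphic along the plaque over $0$. So there is a dense Zariski open set $Z^\circ\subseteq Z_\reg$ over which $\mu|_{Y_0}$ is an isomorphism and over which the Jacobian of $\mu$ has no zero on $Y_0$. Cover $Y_0$ by finitely many product charts $(x,b)$. For local generators $\xi$ of the ideal of $Z$ we have
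$$\xi\circ\mu=A(x)b+O(|b|^2),$$
and the matrix $A(x)$ is injective when $\mu(x,0)\in Z^\circ$. Another choice of generators changes $|A(x)b|$ only by bounded factors.

Take a section of a power of $H$ which vanishes on $Z\setminus Z^\circ$ but not identically on $Z$, and let $g$ be a high power of it. By the Nullstellensatz, applied to the maximal minors of $A$ and to the Jacobian,
$$|A(x)b|\ge c\,|g\circ\mu|\,|b|,\qquad|\operatorname{Jac}\mu|\ge c\,|g\circ\mu|\qquad\text{at the points }(x,0).$$
For a high enough power we can also choose $\xi$ as in the statement. By Taylor's formula there are $\kappa_1,c_1>0$ such that on
$$\mathcal N=\{\,|b|\le\kappa_1|g\circ\mu|,\ g\circ\mu\ne0\,\}$$
the map $\mu$ is locally biholomorphic and $|\xi\circ\mu|\ge c_1|g\circ\mu||b|$. We take $\kappa_1$ so small that $\mathcal N$ lies over a compact subset of $D$.

Let $\kappa<c_1\kappa_1$ and $\cT_\kappa=\mathcal N\cap\mu^{-1}(B_\kappa)$. On this set $|b|<(\kappa/c_1)|g\circ\mu|<\kappa_1|g\circ\mu|$, so it is open. The map $\cT_\kappa\to B_\kappa$ is proper and locally biholomorphic, hence a finite covering. A point of $\cT_\kappa$ lying over $Z$ has $\xi\circ\mu=0$, hence $b=0$. So the fibres over $Z\setminus\{g=0\}\subseteq Z^\circ$ are single points, and the covering has degree one.
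\end{proof}

\subsection{The dichotomy} For almost every $b$ the subvariety $Z_b$ is not contained in $\{f=0\}$. For such $b$ we abbreviate
$$A^2(Y_b):=A^2(Y_b,K_{Y_b}\otimes\mu^*E,\mu^*h).$$
If $Y_b$ is a point, this is a fibre of $E$.

\begin{theorem}\label{thm:main}
In Setting \ref{setting}, suppose that $X\setminus U$ is not pluripolar. Let $\cY\to D$ be a covering family of dimension $d(U)$ and $(E,h)$ a positive bundle.
\begin{itemize}
\item[(a)] If $A^2(Y_b)=0$ for almost every $b$, then $A^2(U,K_X\otimes E,h)=0$.
\item[(b)] Otherwise $A^2(U,K_X\otimes E,h)$ is infinite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $s\ne0$ belong to $A^2(U,K_X\otimes E,h)$ and let $D_1\Subset D$ be a ball. The number of isolated points in the fibres of $\mu|_{\pi^{-1}(D_1)}$ is bounded, by uniform finiteness for subanalytic maps \cite{BM88}. Hence $\mu^*s$ is square-integrable on $\pi^{-1}(D_1)\cap\mu^{-1}(U)$. Divide it by $db_1\wedge\dots\wedge db_{n-d}$ and restrict to the fibres. For almost every $b\in D_1$ this gives a nonzero square-integrable form on $Y_b\cap\mu^{-1}(U)$. It extends to an element of $A^2(Y_b)$ by (T1).

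(b) \emph{Step 1. A form on the family.} The spaces $A^2(Y_b)$ are invariant under modifications of $Y_b$. By Hironaka's theorem and generic smoothness, we may therefore blow up $\cY$ and shrink $D$ so that locally $|f\circ\mu|^{2a}$ is comparable to $\prod|t_i|^{2a_i}$, where $\Delta=\sum a_i\{t_i=0\}$ has relative simple normal crossings over $D$. We do this in such a way that $A^2(Y_b)\neq0$ still holds on a set of positive measure. Now $A^2(Y_b)=H^0(Y_b,\mathcal F|_{Y_b})$, where
$$\mathcal F=K_\cY\otimes\mu^*E\otimes\cO(-\lfloor\Delta\rfloor).$$
By Grauert's base change theorem, after shrinking $D$ again, $\mathcal F$ has a section $\sigma$ which is not identically zero on any fibre. We regard $\sigma$ as a $\mu^*E$-valued $n$-form. The density $w$ of $h(\sigma,\sigma)$ is locally at most $C\prod|t_i|^{-2(a_i-\lfloor a_i\rfloor)}$. So, over a smaller ball, there is $p>1$ such that
\begin{equation}\label{eq:Lp}
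\int_{Y_b}w^p\le C\qquad\text{for all }b .
\end{equation}
Let $p'$ be the conjugate exponent. Shrink $D$ so that subsection \ref{ss:along} applies, and so that some point $q_0\in U$ with $u(q_0)>-\infty$ lies outside the closure of $\mu(\cY)$. Put $\eps=\min\{\eps_1/(2p'),\eps_0/4\}$.

Let $j$ be any positive integer. We shall construct a nonzero element of the Bergman space which vanishes to order at least $j$ at $q_0$. This will prove (b).

\emph{Step 2. The weight.} By Proposition \ref{prop:weights} there is $\psi_0\in\cP_{\eps/2}$ with $\nu(\psi_0,q_0)\ge2(n+j)$. Let $\psi$ and $b_0=0$ be given by Proposition \ref{prop:centre}, and $g,\xi,\ell$ by Lemma \ref{lem:tube}. We may assume $|g|\le1$, so that $\frac1\ell\log|g|^2\in\cP_1$. Choose $\delta>0$ with $2\ell\delta\le\eps_0/4$ and $6p'\ell\delta\le\eps_1$. For $b$ near $0$, the maximum of $|g\circ\mu|$ on $Y_b$ is bounded below. Apply H\"older's inequality with exponents $p,2p',2p'$, together with \eqref{eq:Lp} and with \eqref{eq:skoda} for both $\psi$ and $\frac1\ell\log|g|^2$. This gives
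$$\int_{Y_b}w\,|g\circ\mu|^{-6\delta}e^{-\psi\circ\mu}\le Ce^{-\widehat\psi(b)}\qquad\text{for $b$ near $0$.}$$
By Proposition \ref{prop:centre} we can thus fix $\kappa$ so small that
\begin{equation}\label{eq:finite}
\int_{\cT_\kappa}|b|^\delta\,|g\circ\mu|^{-6\delta}\,e^{-\psi\circ\mu}\,h(\sigma,\sigma)<\infty .
\end{equation}
Here and above we ignore the null set where $\mu\notin U$. Transport $\sigma$ from $\cT_\kappa$ to a square-integrable holomorphic form $\tilde\sigma$ on $B_\kappa$.

\emph{Step 3. The $\bar\partial$-equation.} The map $F=\xi/(\kappa g^2)$ is holomorphic on $X\setminus\{g=0\}$, and $B_\kappa$ is a component of $\{|F|<1\}$. On $B_\kappa$, let $\theta$ be a smooth function of $|F|^2$ which equals $1$ for $|F|^2\le1/4$ and $0$ for $|F|^2\ge1/2$. Extended by zero, it is smooth on $X\setminus\{g=0\}$. Put
$$\rho=\log\big(|\xi|^2+\kappa^2|g|^4\big),\qquad\omega'=\tfrac{\eps_0}2\,\omega+\delta\,\ddb\log(1+|F|^2).$$
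Then $\rho$ is bounded above, $\ddb\rho=\ddb\log(1+|F|^2)-2\ell\omega$ on $\{g\ne0\}$, and $|\bar\partial\theta|_{\omega'}$ is bounded.

Let $f_1$ be a nonzero component of $f$. On the Stein manifold $U'=U\setminus\{gf_1=0\}$ the function $\varphi=\psi-\frac\eps\ell\log|g|^2$ is psh. The smooth metric $h\,e^{-\delta\rho}|g|^{-2\eps/\ell}$ has Nakano curvature at least $\omega'\otimes\mathrm{Id}$, by the choice of $\eps$ and $\delta$. Its product with $e^{-\varphi}$ is $h\,e^{-\psi-\delta\rho}$.

On the support of $\bar\partial\theta$ we have $|g|^2\le C|\xi|\le C|b|$, where $b$ is transported from $\cT_\kappa$. Hence there
$$e^{-\delta\rho}\le C|g|^{-4\delta}\le C|b|^\delta|g|^{-6\delta}.$$
By \eqref{eq:finite}, we may apply (T2). We obtain $v$ such that $s=\theta\tilde\sigma-v$ is holomorphic on $U'$ and
\begin{equation}\label{eq:v}
\int_{U'}h(v,v)\,e^{-\psi}\le C\int_{U'}h(v,v)\,e^{-\psi-\delta\rho}<\infty .
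\end{equation}
Since $\psi\le0$, the form $s$ is square-integrable. By (T1) it extends to an element of $A^2(U,K_X\otimes E,h)$.

\emph{Step 4. Conclusion.} Choose a point $z$ in the plaque over $0$ with $g(z)\ne0$ and $\tilde\sigma(z)\ne0$. Near $z$ we have $\theta=1$, so $v=\tilde\sigma-s$ is holomorphic there. As $z\in V(\psi)$, the estimate \eqref{eq:v} forces $v(z)=0$. Thus $s(z)\ne0$. Near $q_0$ we have $s=-v$ and $\psi\le\psi_0\le2(n+j)\log\operatorname{dist}(\cdot,q_0)+O(1)$. So \eqref{eq:v} forces $s$ to vanish to order at least $j$ at $q_0$.
\end{proof}

\section{Bergman spaces on algebraic varieties}\label{sec:appl}

\subsection{The projective case} From now on open sets need not be connected.

\begin{theorem}\label{thm:proj}
Let $X$ be a connected projective manifold, $U\subseteq X$ a nonempty pseudoconvex open set and $(E,h)$ a positive bundle.
\begin{itemize}
\item[(a)] If $X\setminus U$ is pluripolar, then $A^2(U,K_X\otimes E,h)=A^2(X,K_X\otimes E,h)$, and this space is finite-dimensional.
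\item[(b)] If not, then $A^2(U,K_X\otimes E,h)$ is trivial or infinite-dimensional.
\end{itemize}
In either case the space is infinite-dimensional or equal to $A^2(X,K_X\otimes E,h)$.
\end{theorem}

\begin{proof}
Part (a) follows from (T1) and the compactness of $X$. In (b), no component of $U$ has pluripolar complement. The Bergman space of $U$ is the Hilbert direct sum of those of its components, and Theorem \ref{thm:main} applies to each of them. For the last statement, note that $A^2(X,K_X\otimes E,h)$ embeds in $A^2(U,K_X\otimes E,h)$.
\end{proof}

\begin{corollary}\label{cor:adj}
Let $L$ be a line bundle on $X$ with $L\otimes K_X^{-1}$ ample and $H^0(X,L)\ne0$. For a nonempty pseudoconvex open set $U\subseteq X$ the following are equivalent.
\begin{itemize}
\item[(a)] $\dim A^2(U,L)<\infty$.
\item[(b)] $X\setminus U$ is pluripolar.
\item[(c)] $A^2(U,L)=H^0(X,L)$.
\end{itemize}
In particular, this holds for the trivial bundle on a Fano manifold.
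\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:proj} to $E=L\otimes K_X^{-1}$ with a smooth positively curved metric.
\end{proof}

\noindent Now let $X\subseteq\bP^N$ be an $n$-dimensional projective variety with arbitrary singularities. Extending the definition of \cite{KKS26}, we let $A^2(U,\cO(k))$ consist of the holomorphic sections over $U$ which are square-integrable on $U\cap X_\reg$ for the Fubini--Study metric and its volume form.

\begin{corollary}\label{cor:sing}
There is $k_0$, depending only on $X\subseteq\bP^N$, such that for all $k\ge k_0$ and all nonempty locally Stein open sets $U\subseteq X$, the space $A^2(U,\cO(k))$ is finite-dimensional if and only if $X_\reg\setminus U$ is pluripolar.
\end{corollary}

\begin{proof}
Let $\pi:\widetilde X\to X$ be a projective resolution. The set $\widetilde U=\pi^{-1}(U)$ is pseudoconvex. Choose $L$ on $\widetilde X$ as in Corollary \ref{cor:adj}. As $\pi^*\cO(1)$ is big, some $\pi^*\cO(m)\otimes L^{-1}$ has a nonzero section. Also, some nonzero section of some $\cO(\ell)$ multiplies $\pi_*\cO_{\widetilde X}$ into $\cO_X$. For $k\ge m+\ell$, multiplication by these two sections and by a nonzero section of $\cO(k-m-\ell)$ embeds $A^2(\widetilde U,L)$ in $A^2(U,\cO(k))$. So the latter space is infinite-dimensional if $X_\reg\setminus U$ is not pluripolar.

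For the converse, take a nonzero section $\tau$ of an ample bundle $A$ on $\widetilde X$ which lies in the Jacobian ideal of $\pi$. Then $|\tau|^2dV\le C\pi^*\omega_{\rm FS}^n$ for a smooth volume form $dV$. If the complement is pluripolar, (T1) shows that $s\mapsto\tau\cdot\pi^*s$ embeds $A^2(U,\cO(k))$ in $H^0(\widetilde X,\pi^*\cO(k)\otimes A)$.
\end{proof}

\subsection{The affine case} A pseudoconvex open set $\Omega\subseteq\bC^n$ is also pseudoconvex in $\bP^n$, because the intersection of two Stein open sets is Stein. So $d(\Omega)$ is defined when $\Omega$ is connected.

\begin{theorem}\label{thm:aff}
Let $\Omega\subseteq\bC^n$ be a nonempty pseudoconvex open set and $\alpha>0$.
\begin{itemize}
\item[(a)] If $\bC^n\setminus\Omega$ is pluripolar, then $A^2_\alpha(\Omega)$ is the space of polynomials of degree less than $\alpha-n$.
\item[(b)] If not, then $A^2_\alpha(\Omega)$ is trivial or infinite-dimensional. It is infinite-dimensional if $\alpha>d(\Omega')$ for some component $\Omega'$ of $\Omega$, and in particular if $\alpha>n-1$.
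\end{itemize}
In either case $A^2_\alpha(\Omega)$ is infinite-dimensional or equal to $A^2_\alpha(\bC^n)$.
\end{theorem}

\begin{proof}
Take $H=\cO(1)$ with the Fubini--Study metric, and let $Z_0$ be the section defining the hyperplane at infinity. Choose an integer $k\ge\alpha$ and give $E=H^k$ the induced metric multiplied by $|Z_0|^{-2(k-\alpha)}$. Over $\bC^n$ this metric is $(1+|z|^2)^{-\alpha}$, with curvature $\alpha\omega$. So $(E,h)$ is positive and $A^2_\alpha(\Omega)=A^2(\Omega,K_{\bP^n}\otimes E,h)$. A monomial of degree $m$ lies in $A^2_\alpha(\bC^n)$ exactly when $m<\alpha-n$. Theorem \ref{thm:proj} now gives everything except the second sentence of (b).

For that sentence, take a covering family for $\Omega'$ of dimension $d=d(\Omega')$. For almost every $b$, the subvariety $Z_b$ meets $\bC^n$, and then some coordinate projection $Z_b\cap\bC^n\to\bC^d$ is generically finite. If $\alpha>d$, the function $(1+|z|^2)^{-\alpha}$ is integrable on $\bC^d$. Hence the pullback of $dz_1\wedge\dots\wedge dz_d$ defines a nonzero element of $A^2(Y_b)$, and Theorem \ref{thm:main} applies.
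\end{proof}

\begin{corollary}\label{cor:all}
Let $\Omega\subseteq\bC^n$ be a pseudoconvex domain. Suppose that $A^2(\Omega)\ne0$, or that $\overline\Omega$ contains no affine algebraic curve. Then $A^2_\alpha(\Omega)$ is infinite-dimensional for every $\alpha>0$.
\end{corollary}

\begin{proof}
In the first case the complement is not pluripolar, and $0\ne A^2(\Omega)\subseteq A^2_\alpha(\Omega)$. In the second case $d(\Omega)=0$, because a full subvariety lies in the closure of $\Omega$.
\end{proof}

\subsection{Examples}

\begin{example}
Yuan's domains \cite{Yu26} have $0<\dim A^2(\Omega)<\infty$. By Corollary \ref{cor:all}, the dimension becomes infinite for every $\alpha>0$. These domains show that positivity cannot be weakened to semipositivity in Theorems \ref{thm:main} and \ref{thm:proj}.
\end{example}

\begin{example}
Let $\Omega$ be the product of $\bC^d$ with the unit ball of $\bC^{n-d}$, where $0\le d<n$. Bounded holomorphic functions are constant on full subvarieties, so $d(\Omega)=d$. The space $A^2_\alpha(\Omega)$ is trivial for $0<\alpha\le d$ and infinite-dimensional for $\alpha>d$. Hence the bounds in Theorem \ref{thm:aff}(b) are sharp.
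\end{example}

\begin{example}\label{ex:trans}
Consider
$$\Omega=\{\,z\in\bC^3\ \mid\ |z_1|<1,\ |z_3-e^{z_1}|<|z_2|\,\}.$$
The map $(b_1,b_2,t)\mapsto(b_1,\,t,\,e^{b_1}+b_2t)$ identifies $\Omega$ with the product of the bidisc and $\bC^*$, so $\Omega$ is pseudoconvex. The lines on which $(b_1,b_2)$ is constant are full. As $b_1$ and $b_2$ are bounded, $d(\Omega)=1$. By Theorem \ref{thm:main}, $A^2_\alpha(\Omega)$ is trivial for $0<\alpha\le1$ and infinite-dimensional for $\alpha>1$.

The points $(b_1,b_2,e^{b_1})$ are Zariski dense in $\bC^3$, so a rational function which is constant on all these lines depends on $z_1$ alone. Thus the covering family in Theorem \ref{thm:main} cannot in general be replaced by a rational fibration of $X$.
\end{example}

\end{document}
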